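\documentclass{article}
\usepackage{times}
\usepackage{amsmath, amssymb, amsthm}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LAE}{\ensuremath{\mathsf{LAE}}}
\newcommand{\LAEPC}{\ensuremath{\mathsf{LAEPC}}}
\newcommand{\LNAE}{\ensuremath{\mathsf{LNAE}}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Pa}{\mathsf{P}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Ha}{\mathsf{H}}
\newcommand{\Un}{\mathbin{\mathsf{U}}}
\newcommand{\Si}{\mathbin{\mathsf{S}}}
\newcommand{\Cy}{\mathsf{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dle}{\Diamond^{\leq}}
\newcommand{\dge}{\Diamond^{\geq}}

\begin{document}

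\title{Nested approximate entailment \\ in ordered universes of discourse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vetterlein, Esteva, and Godo axiomatised approximate entailment on finite products of chains. They assumed that there are finitely many variables and degrees, that the variables determine the worlds, and that graded implications are not nested. We present a calculus that makes none of these assumptions and admits, in particular, every continuous t-norm. For finite theories, it is complete for their language, for all nested formulas in sorted variables, and for the whole nested language that they proposed whenever there is only one chain or the t-norm is the minimum. In every other case, the valid formulas of that language are not recursively enumerable. We also determine the complexity of entailment.
\end{abstract}

\section{Introduction}

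E.~Ruspini's approach to similarity-based reasoning \cite{Rus} keeps propositions two-valued and places the degrees in a relation between worlds. The Logic of Approximate Entailment, \LAE{} \cite{Rod,EGRV}, is built on this idea. Its basic statement $\alpha >_c \beta$ says that every world satisfying $\alpha$ is similar, to the degree $c$ at least, to a world satisfying $\beta$.

In order to combine conclusions conjunctively, Vetterlein, Esteva, and Godo \cite{VEG} let the worlds form a finite product of chains, one for each attribute or \emph{sort}. Their main result \cite[Theorem 4.6]{VEG} is the completeness of a calculus for the resulting logic \LAEPC. It rests on three assumptions. First, there is a fixed finite set of variables, whose truth values determine the world. Second, the set of degrees is finite. Third, graded implications are not nested. Nesting and complexity are left open in \cite[Section 5]{VEG}.

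These assumptions have consequences. Because of the first one, each world is named by a maximally elementary conjunction (m.e.c.), that is, a conjunction of literals deciding all sorted variables. Both the axioms and the completeness proof depend on these names, and so does validity. If $p$ is the only variable and $0<c<1$, then
\[ \lnot(p >_1 \bot) \land (p >_c \lnot p) \to (\lnot p >_c p) \]
is valid, but it ceases to be so when a second variable is added to the language. To see the effect of the third assumption, consider the following properties of a flat:

\begin{center}
\begin{tabular}{ll}
$\alpha$ & ``rent and floor area are typical of a student flat'' \\
$\beta$ & ``the rent lies in a subsidised band'' \\
$\gamma$ & ``the floor area is one of the standard sizes'' \\
$\delta$ & ``the rent is affordable''
\end{tabular}
\end{center}

We can write $\alpha >_c \beta$ and $\alpha >_d \gamma$ in \LAEPC. To say that every rent close to a subsidised band is affordable, however, we need a neighbourhood in the premise: $\Diamond_c\beta \to \delta$. A language with such graded modalities $\Diamond_c$ is the extension proposed in \cite{VEG}.

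For unordered spaces, much is known. Graded modalities are studied in \cite{EGGR}, and Vetterlein \cite{Vet1,Vet2} axiomatised \LAE{} without m.e.c.s, for finite theories, over quasimetric and metric spaces. Nested distance operators over metric spaces are treated in \cite{KSSWZ,WoZa} and, with connectedness, in \cite{HaSh}. Over the real line, there are complete calculi for real-time logics \cite{SRH}, whereas over the real plane the logic of \cite{WoZa} is undecidable. For finite ordered similarity spaces and their products, we know of no completeness theorem beyond those of \cite{VEG}.

We define a logic \LNAE{} with infinitely many variables, which need not distinguish the worlds, and with a possibly infinite set of degrees. Its calculus has finitely many axiom schemes, and its only rules are modus ponens and necessitation. Our main result, Theorem \ref{thm:main}, states that the calculus is complete for finite theories, with respect to the finite spaces of \cite{VEG}, in each of the following cases:
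\begin{itemize}
\item there is one chain;
\item every variable belongs to a sort;
\item the formulas are built with the connectives of \LAEPC;
\item the formulas are those of the proposed nested language, and the t-norm is the minimum.
\end{itemize}
For two or more chains and any other t-norm, the nested language has no effective complete calculus at all. The consequence relation of \LAEPC, including infinite theories, is obtained as a special case (Remark \ref{rem:LAEPC}). Our calculus does use auxiliary operators that are not present in \cite{VEG}, namely one-sided modalities and the temporal connectives ``until'' and ``since''.

The proof has two stages. We first construct a model that looks finite as far as definable sets are concerned, and then replace it with a finite one. This strategy is due to Doets \cite{Doe} and was applied to ``until'' and ``since'' by Venema \cite{Ven}. In the first stage, extremal points of definable sets take over the role of the m.e.c.s. In the second stage, the main task is to rebuild the similarity relation so that it remains compatible with the order.

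Section \ref{sec:logic} introduces \LNAE{} and carries out the first stage. Section \ref{sec:chain} treats a single chain and Section \ref{sec:product} treats products. Section \ref{sec:complexity} deals with complexity, and Section \ref{sec:conclusion} lists the questions that remain.

\section{The Logic of Nested Approximate Entailment}
\label{sec:logic}

We fix a totally ordered set $V$ of degrees, with bottom $0$ and top $1 \neq 0$. It carries an associative, commutative, and monotone operation $\odot$ with neutral element $1$. Powers refer to $\odot$. We assume:
\begin{itemize}
\item[(C)] For each $d \in V$ there is a $d^\omega \in V$ such that $d^\omega \odot e = \inf_n (d^n \odot e)$ for all $e \in V$.
\end{itemize}
Then $d \odot d^\omega = d^\omega \leq d^n$ for all $n$. Condition (C) holds if $V$ is finite, and it holds for every continuous t-norm on $[0,1]$. Remark \ref{rem:degrees} shows how to dispense with it.

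Throughout, $D$ denotes a finite subset of $V$ containing $0$ and $1$, and $\langle D \rangle$ is the submonoid that it generates.

\begin{lemma} \label{lem:scale}
\begin{itemize}
\item[\rm (i)] Every non-empty subset of $\langle D \rangle$ has a largest element.
\item[\rm (ii)] There is a finite set $E$ with $D \subseteq E \subseteq V$ and the following property. If $r \geq 1$, $\,c, d_1, \ldots, d_r \in D$, and $d_1 \odot \cdots \odot d_r \geq c$, then there are $e_0, \ldots, e_r \in E$ such that $e_0 = 1$, $e_r = c$, and $e_j \leq d_j \odot e_{j-1}$ for $j = 1, \ldots, r$.
\end{itemize}
\end{lemma}

\begin{proof}
For $n \in \mathbb N^D$, let $\pi(n)$ be the product of the $d^{n_d}$, $d \in D$. The map $\pi$ reverses the order. By Dickson's Lemma, a subset of $\mathbb N^D$ has only finitely many minimal elements. This proves (i).

For $c \in D$, the set $B_c = \{ n \colon \pi(n) < c \}$ is upwards closed. Let $k \geq 1$ bound all coordinates of the minimal elements of these sets. If $n \notin B_c$, then increasing coordinates that are already $\geq k$ does not lead into $B_c$. Define $\hat\pi(n)$ like $\pi(n)$, but with each exponent $\geq k$ replaced by $\omega$. Applying (C) to one coordinate after the other, we see that $\pi(n) \geq c$ implies $\hat\pi(n) \geq c$. Moreover, $\hat\pi(n') \leq d \odot \hat\pi(n)$ if $n'$ arises from $n$ by adding $1$ to $n_d$.

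Let $E$ consist of $D$ and the finitely many values of $\hat\pi$. For $j < r$, let $e_j$ be the value of $\hat\pi$ at the vector of multiplicities of $d_1, \ldots, d_j$, and let $e_r = c$.
\end{proof}

We call such a set $E$ a \emph{scale} for $D$. If $V$ is finite, then $V$ itself is a scale.

Our spaces are those of \cite{VEG}, except that infinite ones are admitted for auxiliary purposes. We fix the number $M \geq 1$ of sorts.

\begin{definition}
A \emph{totally ordered similarity space} is a non-empty chain $X$ with a symmetric map $s \colon X^2 \to V$ such that (i) $s(x,y) = 1$ iff $x = y$; (ii) $s(x,z) \geq s(x,y) \odot s(y,z)$; and (iii) $x \leq x' \leq y' \leq y$ implies $s(x',y') \geq s(x,y)$.

A \emph{component-wise ordered similarity space} is a product $W = W_1 \times \cdots \times W_M$ of such spaces $(W_i, s_i)$, with $s(v,w) = \min_i s_i(v_i,w_i)$.
\end{definition}

Given (i) and (iii), it suffices to check (ii) for $x < y < z$. Indeed, if $y$ is not between $x$ and $z$, then one of $s(x,y)$ and $s(y,z)$ is at most $s(x,z)$.

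An \emph{$i$-line} consists of all worlds that agree with a given one outside the $i$-th coordinate. We write $v <_i w$ if $v$ and $w$ lie on the same $i$-line and $v_i < w_i$.

There are countably many variables of each sort and countably many unsorted ones. \emph{Formulas} are built from variables, $\bot$, and $\top$ with the Boolean connectives, unary operators $\F^i_c, \Pa^i_c$, and binary operators $\Un^i, \Si^i$, where $1 \leq i \leq M$ and $c \in V$. We put $\G^i_c = \lnot\F^i_c\lnot$ and $\Ha^i_c = \lnot\Pa^i_c\lnot$, and we omit the subscript $0$ from $\F, \Pa, \G, \Ha$. A \emph{$D$-formula} is one whose degrees all lie in $D$.

\begin{definition}
A \emph{model} consists of a component-wise ordered similarity space and a truth value for each variable at each world. The value of a variable of sort $i$ may depend on the $i$-th coordinate only. The Boolean connectives are classical, and
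\begin{itemize}
\item $\F^i_c\phi$ is true at $v$ if $\phi$ is true at some $w >_i v$ with $s(v,w) \geq c$;
\item $\phi \Un^i \psi$ is true at $v$ if there is a $w >_i v$ such that $\psi$ is true at $w$ and $\phi$ is true at all $u$ with $v <_i u <_i w$.
\end{itemize}
For $\Pa^i_c$ and $\Si^i$, the order is reversed. A model \emph{satisfies} a formula if the formula is true at all worlds. A \emph{theory} $\T$ is a set of formulas, and a \emph{countermodel} of $(\T,\phi)$ is a model satisfying $\T$ but not $\phi$. We write $\T \models \phi$ if there is no \emph{finite} countermodel.
\end{definition}

We use the following abbreviations, where $\Cy_i$ is the composition of the $\Diamond^j_0$ with $j \neq i$:
\begin{align*}
\Diamond^i_c\phi &= \Pa^i_c\phi \lor \phi \lor \F^i_c\phi, &
\Diamond_c\phi &= \Diamond^1_c \cdots \Diamond^M_c\phi, \\
\Box_0\phi &= \lnot\Diamond_0\lnot\phi, &
\phi >_c \psi &= \Box_0(\phi \to \Diamond_c\psi), \\
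\dle\phi &= \textstyle\bigwedge_i (\Cy_i\phi \lor \F^i\Cy_i\phi), &
\dge\phi &= \textstyle\bigwedge_i (\Cy_i\phi \lor \Pa^i\Cy_i\phi).
\end{align*}
Thus $\Diamond_c\phi$ is true at $v$ iff $\phi$ is true at some $w$ with $s(v,w) \geq c$, and $\Cy_i\phi$ is true at $v$ iff $\phi$ is true at some $w$ with $w_i = v_i$. Furthermore, $\dle\phi$ is true at $v$ iff, for each $i$, $\phi$ is true at some $w$ with $v_i \leq w_i$. Hence $>_c$, $\dle$, and $\dge$ have the same meaning as in \cite{VEG}.

\begin{definition}
A formula is \emph{sorted} if it contains no unsorted variable. It is \emph{implicational} if it is built with Boolean connectives, $\dle$, $\dge$, and the $>_c$. It is \emph{modal} if it is built with Boolean connectives, $\dle$, $\dge$, and the $\Diamond_c$.
\end{definition}

Every formula of \LAEPC{} is implicational, and every implicational formula is modal. The modal formulas make up the nested language proposed in \cite{VEG}.

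We now come to the calculus. The \emph{mirror image} of a scheme is obtained by interchanging $\F$ with $\Pa$, $\G$ with $\Ha$, and $\Un$ with $\Si$.

\begin{definition}
The axioms of \LNAE{} are the instances of classical tautologies, the following schemes, and their mirror images:
\begin{itemize}
\item[(N1)] $\G^i_c(\phi \to \psi) \to (\F^i_c\phi \to \F^i_c\psi)$
\item[(N2)] $\phi \to \G^i_c\Pa^i_c\phi$
\item[(N3)] $\F^i_c\phi \to \F^i_d\phi$, where $d \leq c$
\item[(N4)] $\lnot\F^i_1\phi$
\item[(N5)] $\F^i_c\F^i_d\phi \to \F^i_{c \odot d}\phi$
\item[(N6)] $\F^i_c\phi \land \F^i(\psi \land \lnot\Pa^i\phi) \to \F^i_c\psi$
\item[(N7)] $\Pa^i\F^i\phi \to \Diamond^i_0\phi$
\item[(N8)] $\F^i\phi \to \F^i(\phi \land \lnot\F^i\phi)$
\item[(N9)] $\chi \land \lnot\Pa^i\chi \to \big( (\phi \Un^i \psi) \leftrightarrow \F^i(\psi \land \Ha^i(\Pa^i\chi \to \phi)) \big)$
\item[(N10)] $\F^i_c\F^j_d\phi \leftrightarrow \F^j_d\F^i_c\phi$ and $\F^i_c\Pa^j_d\phi \leftrightarrow \Pa^j_d\F^i_c\phi$, where $i \neq j$
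\item[(N11)] $\F^i p \to p$, where $p$ is a variable of a sort $j \neq i$
\end{itemize}
The rules are modus ponens and necessitation: from $\phi$, infer $\G^i_c\phi$ and $\Ha^i_c\phi$. We write $\T \vdash \phi$ if these rules lead from $\T$ and the axioms to $\phi$.
\end{definition}

Axioms (N1) and (N2) are those of tense logic, and (N3)--(N5) describe the similarity. (N6) expresses its compatibility with the order: a later world that has no $\phi$-world before it is at least as close as any later $\phi$-world. (N7) expresses linearity, and (N8) is L\"ob's axiom. (N9) is the definition of ``until'' used by Gabbay and Hodkinson \cite{GaHo}. It is sound because, if $v$ is the first $\chi$-world on its line, then $\Pa^i\chi$ holds on that line exactly after $v$. Unlike \cite{GaHo}, we need no irreflexivity rule. Finally, (N10) and (N11) describe the product.

A model is \emph{$D$-quasi-finite} if, on each $i$-line for each $i$, every $D$-formula that is true somewhere on the line is true at a first and at a last world of the line. Finite models have this property for all $D$. It guarantees the instances of (N8) by $D$-formulas, and the other axioms hold in every model. In particular, $\T \vdash \phi$ implies $\T \models \phi$.

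\begin{theorem} \label{thm:quasi}
Let $\T \cup \{\phi\}$ be a possibly infinite set of $D$-formulas. If $\T \nvdash \phi$, then $(\T,\phi)$ has a $D$-quasi-finite countermodel.
\end{theorem}

\begin{proof}
The model will be the atom structure, in the sense of \cite{JoTa}, of a Boolean algebra with operators.

\emph{Step 1: the algebra.} Consider the Boolean algebra of all formulas modulo equivalence provable from $\T$. By (N1) and necessitation, $\F^i_c$ and $\Pa^i_c$ induce operations that preserve $\bot$ and $\lor$. By (N2), they are conjugate:
\[ x \land \F^i_c y = \bot \quad\text{iff}\quad \Pa^i_c x \land y = \bot. \]
By (N5) and (N7), each $\Diamond^i_0$ is a self-conjugate closure operator, that is, an S5 diamond. Operators of different sorts commute by (N10). Hence $\Cy_i$ and $\Diamond_0$ are S5 diamonds as well.

Let $\Gamma$ be an ultrafilter containing the class of $\lnot\phi$. By (N3), $\Box_0 x = \Box_0\Box_0 x \leq \Box_0\G^i_c x$. Thus the filter $\{ x \colon \Box_0 x \in \Gamma \}$ is closed under all $\G^i_c$, and likewise under all $\Ha^i_c$. Let $\mathcal L$ be the quotient by this filter, with the induced operators, and let $[\psi] \in \mathcal L$ be the class of $\psi$. Then $[\psi] = \top$ for $\psi \in \T$, and $[\lnot\phi] \neq \bot$. An element $x$ has a non-zero image iff $\Diamond_0 x \in \Gamma$, and $\Diamond_0 x = \Box_0\Diamond_0 x$. Hence we have in $\mathcal L$:
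\begin{equation} \label{eq:simple}
x \neq \bot \quad\text{implies}\quad \Diamond_0 x = \top.
\end{equation}
Moreover,
\begin{equation} \label{eq:max}
x \neq \bot \quad\text{implies}\quad x \land \lnot\F^i x \neq \bot,
\end{equation}
and similarly for $\Pa^i$. Indeed, if $x \land \lnot\F^i x = \bot$, then $x \leq \F^i x \leq \F^i\bot = \bot$ by (N8).

\emph{Step 2: the atoms.} Call $x$ \emph{$i$-thin} if $x \land \F^i\Cy_i x = \bot$. By conjugacy and commutation, this is equivalent to $x \land \Pa^i\Cy_i x = \bot$. The property passes to smaller elements. For $x \neq \bot$, the element $x \land \lnot\F^i\Cy_i x$ is $i$-thin. It is non-zero, since otherwise $\Cy_i x \leq \Cy_i\F^i\Cy_i x = \F^i\Cy_i x$, contrary to (\ref{eq:max}). Treating the sorts in turn, we find below each $x \neq \bot$ an element $a \neq \bot$ that is $i$-thin for all $i$.

Such an $a$ is an atom. Let $\bot \neq y \leq a$, and put $y_k = \Diamond^k_0 \cdots \Diamond^M_0 y$ and $y_{M+1} = y$. By (\ref{eq:simple}), $a \leq y_1$. Assume that $a \leq y_k = \Pa^k y_{k+1} \lor y_{k+1} \lor \F^k y_{k+1}$. Since $y_{k+1} \leq \Cy_k a$ and $a$ is $k$-thin, we get $a \leq y_{k+1}$. By induction, $a \leq y$. Consequently, $\mathcal L$ is atomic and every atom is $i$-thin for all $i$.

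\emph{Step 3: the product.} Let $W$ be the set of atoms, and let $a \mathrel{R^i_c} b$ if $a \leq \F^i_c b$, or equivalently $b \leq \Pa^i_c a$. For an atom $a$, we have $a \leq \F^i_c x$ iff $\Pa^i_c a \land x \neq \bot$. Hence
\begin{equation} \label{eq:rep}
a \leq \F^i_c x \quad\text{iff}\quad a \mathrel{R^i_c} b \text{ for some atom } b \leq x,
\end{equation}
and similarly for $\Pa^i_c$ and the converse relation. Composition of operators thus corresponds to composition of relations. In particular, the relations of different sorts and their converses commute.

Let $\sim_i$ and $\equiv_i$ be the equivalence relations corresponding to $\Diamond^i_0$ and $\Cy_i$, respectively. Then ${\sim_i} \subseteq {\equiv_j}$ for $j \neq i$, and $\equiv_i$ commutes with $R^i_c$. Put $W_i = W/{\equiv_i}$. The composition of $R^i_c$ and $\equiv_i$ induces a relation $\bar R^i_c$ on $W_i$. By (\ref{eq:simple}),
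\begin{equation} \label{eq:move}
\text{for all } a, b \in W \text{ there is a } b' \in W \text{ with } a \sim_i b' \equiv_i b.
\end{equation}
The relation $\bar R^i_0$ is transitive by (N5) and irreflexive because atoms are $i$-thin. By (\ref{eq:move}), it is a strict total order on $W_i$.

Consider the natural map $W \to \prod_i W_i$. It is surjective, because (\ref{eq:move}) allows us to change one coordinate at will while keeping the others. To see that it is injective, let $a \equiv_i b$ for all $i$. By (\ref{eq:simple}), there are atoms $a = a_0 \sim_1 a_1 \sim_2 \cdots \sim_M a_M = b$. Then $a_{i-1} \equiv_i a \equiv_i b \equiv_i a_i$, so that $a_{i-1} = a_i$ by the irreflexivity of $\bar R^i_0$. Hence $a = b$.

We identify $W$ with $\prod_i W_i$. Then $a \mathrel{R^i_c} b$ iff $a$ and $b$ lie on the same $i$-line and their $i$-th coordinates are related by $\bar R^i_c$. Here the ``only if'' part is clear. For the ``if'' part, choose $b'$ with $a \mathrel{R^i_c} b' \equiv_i b$ and note that $b'$ has the same coordinates as $b$. In particular, $R^i_0$ is $<_i$.

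\emph{Step 4: the similarity.} For $x < y$ in $W_i$, let $s_i(x,y) = s_i(y,x)$ be the largest $c \in \langle D \rangle$ with $x \mathrel{\bar R^i_c} y$. It exists by Lemma \ref{lem:scale}(i) and is less than $1$ by (N4). Put $s_i(x,x) = 1$. By (N3), for $x<y$ and $c \in D$, we have $s_i(x,y) \geq c$ iff $x \mathrel{\bar R^i_c} y$.

Let $a <_i b <_i b'$ and $a \mathrel{R^i_c} b'$. Then $a \leq \F^i_c b' \land \F^i(b \land \lnot\Pa^i b')$, and (N6) gives $a \mathrel{R^i_c} b$. Its mirror image gives $b \mathrel{R^i_c} b'$. Together with (N5), this shows that $(W_i,s_i)$ is a totally ordered similarity space.

\emph{Step 5: the model.} Let a variable $p$ be true at $a$ if $a \leq [p]$. If $p$ is of sort $j$, then $\Cy_j[p] = [p]$ by (N11), so we obtain a model. We claim that a $D$-formula $\psi$ is true at $a$ iff $a \leq [\psi]$. The induction steps for the Boolean connectives are clear, and those for $\F^i_c$ and $\Pa^i_c$ follow from (\ref{eq:rep}).

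For $\psi \Un^i \psi'$, we apply (N9) to a formula $\chi$ with $[\chi] = a$. As $a \leq \lnot\Pa^i a$, we get
\[ a \leq [\psi \Un^i \psi'] \quad\text{iff}\quad a \leq \F^i\big([\psi'] \land \Ha^i(\Pa^i a \to [\psi])\big). \]
By (\ref{eq:rep}), the right side says that there is an atom $b >_i a$ below $[\psi']$ such that all atoms strictly between $a$ and $b$ are below $[\psi]$. This is the required condition. The case of $\Si^i$ is symmetric.

We thus have a countermodel. If a $D$-formula $\psi$ is true somewhere on the $i$-line through $a$, then $x = [\psi] \land \Diamond^i_0 a \neq \bot$. By (\ref{eq:max}), there is an atom below $x \land \lnot\F^i x$, and it is the last $\psi$-world of the line. The first one is found symmetrically.
\end{proof}

\begin{remark} \label{rem:LAEPC}
Let $V$ be finite. Taking $D = V$, we see that the calculus is sound and complete for $V$-quasi-finite models, for arbitrary theories and formulas.

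Now fix finitely many variables, as in \cite{VEG}. The models of \LAEPC{} are those in which the fixed sorted variables separate the worlds. (The further requirement of \cite{VEG}, that an unsorted variable be equivalent to a Boolean combination of sorted ones, is then automatic.) These are exactly the models of the finite theory $\T_0$ consisting of the formulas $\epsilon \to \lnot\F^i\epsilon$, where $\epsilon$ is a m.e.c.\ in the fixed variables of sort $i$. Every model of $\T_0$ is finite. Hence, for all theories $\T$ and formulas $\Phi$ of \LAEPC,
\[ \T \models_{\LAEPC} \Phi \quad\text{iff}\quad \T \cup \T_0 \vdash \Phi. \]
\end{remark}

\section{Nested Approximate Entailment on a Chain}
\label{sec:chain}

In this section, $M = 1$ and we drop the sort index. We shall first extract a finite sequence of worlds from a quasi-finite model, disregarding the similarity, and then equip this sequence with a new similarity. For the latter purpose we use an ordered variant of the shortest-path construction known from logics of metric spaces; cf.\ \cite{KSSWZ,HaSh}.

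\begin{definition}
A \emph{step system} on a finite chain $X$ consists of sets $Q_d$, $d \in D \setminus \{1\}$, of pairs $(x,y)$ with $x < y$, such that $(x,y) \in Q_d$ and $x \leq x' < y' \leq y$ imply $(x',y') \in Q_d$. A \emph{$d$-step} is a pair in $Q_d$ or the reverse of such a pair.
\end{definition}

\begin{lemma} \label{lem:steps}
For each step system on $X$, there is a map $s \colon X^2 \to \langle D \rangle$ making $X$ a totally ordered similarity space such that:
\begin{itemize}
\item[\rm (i)] $s(x,y) \geq d$ for each $d$-step $(x,y)$.
\item[\rm (ii)] If $x \neq y$ and $s(x,y) > 0$, then there are a sequence $x = x_0, \ldots, x_r = y$ and degrees $d_j$ such that $(x_{j-1},x_j)$ is a $d_j$-step and $s(x,y) = d_1 \odot \cdots \odot d_r$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $s(x,x) = 1$. For $x \neq y$, let $s(x,y)$ be the largest product of degrees along a strictly monotone sequence of steps from $x$ to $y$, or $0$ if there is no such sequence. Then $s$ is symmetric, $s(x,y) < 1$, and (i) and (ii) hold. Concatenation shows $s(x,z) \geq s(x,y) \odot s(y,z)$ for $x < y < z$.

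Let $x \leq x' < y' \leq y$. In an increasing sequence from $x$ to $y$, replace the elements below $x'$ by $x'$ and those above $y'$ by $y'$, and delete repetitions. The remaining steps keep their degrees, so the product does not decrease. Hence $s(x',y') \geq s(x,y)$.
\end{proof}

A \emph{word} is a finite non-empty chain of positions, with a truth value at each position for each variable and each formula of the form $\F_c\psi$ or $\Pa_c\psi$. The values of the remaining formulas are determined by the clauses for the Boolean connectives, $\Un$, and $\Si$. For a set $\Theta$ of formulas, the \emph{$\Theta$-type} of a world or position is the set of members of $\Theta$ that are true there.

From now on, $E$ is a scale for $D$. The next lemma is a version of a standard argument of temporal logic.

\begin{lemma} \label{lem:word}
Let $\M$ be an $E$-quasi-finite model.
\begin{itemize}
\item[\rm (i)] There are a first and a last world. Each world but the last has an immediate successor, and each world but the first has an immediate predecessor.
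\item[\rm (ii)] For each finite set $\Theta$ of $E$-formulas, there is a word in which exactly the same $\Theta$-types occur as in $\M$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For the first claim, consider the formula $\top$. Suppose that $\alpha = \F\top \land \lnot(\bot \Un \top)$ is true somewhere, and let $x$ be the first such world. Then $\Pa\alpha$ defines the non-empty set of worlds after $x$. Its first element is an immediate successor of $x$, contrary to $\alpha$. Predecessors are treated symmetrically.

(ii) We may assume that $\Theta$ is closed under subformulas. For types occurring in $\M$, write $t \Rightarrow t'$ if some world of type $t$ has an immediate successor of type $t'$. In this case, for $\psi \Un \chi \in \Theta$,
\begin{equation} \label{eq:recursion}
\psi \Un \chi \in t \quad\text{iff}\quad \chi \in t' \text{ or } \{\psi,\, \psi \Un \chi\} \subseteq t',
\end{equation}
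and symmetrically for $\Si$.

Let $x$ be the first world of some type $t$. We claim that the type of each $y \geq x$ is reachable from $t$ in zero or more $\Rightarrow$-steps. Let the formula $\tau$ describe $t$, and let $\rho$ be the disjunction of the descriptions of the reachable types. Then $(\tau \lor \Pa\tau) \land \lnot\rho$ defines the set of counterexamples. If this set were non-empty, it would have a first element $y > x$. The predecessor of $y$ would have a reachable type, and hence so would $y$.

List the types in the order of their first occurrence. By the claim, there is a path $t_1 \Rightarrow \cdots \Rightarrow t_m$ that starts at the type of the first world, visits all types of the list, and ends at the type of the last world. Define a word by letting a variable, or a formula $\F_c\psi$ or $\Pa_c\psi$, be true at $k$ iff it belongs to $t_k$. No $\Un$-formula is in $t_m$, and no $\Si$-formula is in $t_1$. By (\ref{eq:recursion}) and induction on formulas, position $k$ has the type $t_k$.
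\end{proof}

We next determine when the values assigned to the graded formulas in a word come from a similarity. Let $\Sigma$ be a finite set of $D$-formulas that is closed under subformulas. Let $\Lambda$ consist of the instances of the following schemes and their mirror images, where $\chi, \psi \in \Sigma$, $\,d \in D$, and $e, e' \in E$ with $e' \leq d \odot e$:
\begin{itemize}
\item[(L1)] $\lnot\F_1\chi$ and $(\top \Un \chi) \to \F\chi$
\item[(L2)] $\F_d\chi \to \big(\bot \Un (\chi \lor \F_d\chi)\big)$
\item[(L3)] $\F_d\chi \land \big(\lnot\chi \Un (\psi \lor \F_e\psi)\big) \to \F_{e'}\psi$
\item[(L4)] $\big(\lnot\chi \Un (\Pa_d\chi \land (\psi \lor \F_e\psi))\big) \to \F_{e'}\psi$
\end{itemize}

\begin{lemma} \label{lem:realise}
\begin{itemize}
\item[\rm (i)] Every $E$-quasi-finite model satisfies $\Lambda$.
\item[\rm (ii)] If $\Lambda$ is true at all positions of a word, then there is a model on the chain of positions in which each position has the same $\Sigma$-type as in the word.
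\end{itemize}
\end{lemma}

\begin{proof}
(i) (L1) is clear. (L2) follows from Lemma \ref{lem:word}(i) and the compatibility of $s$ with the order. Let the premise of (L3) or (L4) be true at $x$, and let $y > x$ witness the $\Un$-formula. No $\chi$-world lies strictly between $x$ and $y$. Hence the witness of $\F_d\chi$ at $x$ is $\geq y$ in the first case, and the witness of $\Pa_d\chi$ at $y$ is $\leq x$ in the second case. In both cases $s(x,y) \geq d$, and $\F_{e'}\psi$ is true at $x$.

(ii) For $k < l$ and $d \in D \setminus \{1\}$, let $(k,l) \in Q_d$ if there is a $\chi \in \Sigma$ with the following properties in the word: $\chi$ is false strictly between $k$ and $l$, and $\F_d\chi$ is true at $k$ or $\Pa_d\chi$ is true at $l$. By (L2), in the first case $\F_d\chi$ is true at $k, \ldots, l-1$, and in the second case $\Pa_d\chi$ is true at $k+1, \ldots, l$. Thus we have a step system. By (L3) and (L4), the following holds in the word, for $\psi \in \Sigma$ and $e, e' \in E$:
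\begin{itemize}
\item[$(\star)$] If $(k,l) \in Q_d$, $\,e' \leq d \odot e$, and $\psi \lor \F_e\psi$ is true at $l$, then $\F_{e'}\psi$ is true at $k$.
\end{itemize}

Let $s$ be constructed as in Lemma \ref{lem:steps}, and keep the values of the variables. We show by induction that each formula of $\Sigma$ has the same values in the model as in the word. Up to symmetry, the only non-trivial case is $\F_c\psi$.

Let $\F_c\psi$ be true at $k$ in the word. Then $c < 1$ by (L1). By (L2) and finiteness, $\psi$ is true at a later position; let $l$ be the first one. Then $(k,l) \in Q_c$ and hence $s(k,l) \geq c$.

Conversely, let $\psi$ be true at $l > k$ and let $s(k,l) \geq c$. If $c = 0$, we apply (L1). Otherwise, by the construction of $s$, there are $l = k_0 > \cdots > k_r = k$ with $(k_j,k_{j-1}) \in Q_{d_j}$ and $d_1 \odot \cdots \odot d_r \geq c$. Choose $e_0, \ldots, e_r$ by Lemma \ref{lem:scale}(ii). By $(\star)$, $\F_{e_j}\psi$ is true at $k_j$ in the word, for $j = 1, \ldots, r$. For $j = r$, this is the assertion.
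\end{proof}

\begin{theorem} \label{thm:chain}
Let $M = 1$. For each finite set $\Sigma$ of $D$-formulas and each $E$-quasi-finite model, there is a finite model in which exactly the same $\Sigma$-types occur. Consequently, for every finite theory $\T$ and every formula $\phi$, we have $\T \vdash \phi$ if and only if $\T \models \phi$.
\end{theorem}

\begin{proof}
We may assume that $\Sigma$ is closed under subformulas. Apply Lemma \ref{lem:word} to $\Theta = \Sigma \cup \Lambda$. By Lemma \ref{lem:realise}(i), $\Lambda$ is true throughout the resulting word, and Lemma \ref{lem:realise}(ii) yields the finite model.

Let $\T \nvdash \phi$, and let $D$ contain the degrees of $\T \cup \{\phi\}$. Theorem \ref{thm:quasi}, applied to $E$, gives an $E$-quasi-finite countermodel. By the first part, there is a finite one.
\end{proof}

\section{Nested Approximate Entailment on Products of Chains}
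\label{sec:product}

Now $M$ is arbitrary. In the next three lemmas, $\T \cup \{\phi\}$ is a finite set of $D$-formulas, $E$ is a scale for $D$, and $\M$ is an $E$-quasi-finite countermodel of $(\T,\phi)$, based on $W = \prod_i W_i$.

Sorted formulas are reduced to the factors by a decomposition in the style of Feferman and Vaught \cite{FeVa}.

\begin{lemma} \label{lem:sorted}
If all formulas of $\T \cup \{\phi\}$ are sorted, then $(\T,\phi)$ has a finite countermodel.
\end{lemma}

\begin{proof}
Call a formula \emph{$i$-pure} if all its variables and operators belong to the sort $i$. We show by induction that each sorted $D$-formula is equivalent, in all models, to a Boolean combination of pure $D$-formulas. Let an operator of sort $i$ be applied to such combinations. Their pure components of sorts other than $i$ are constant along $i$-lines. We may therefore distinguish cases according to the truth values of these components and, in each case, replace them by $\top$ or $\bot$ inside the operator. What remains is $i$-pure.

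Decompose the formulas of $\T \cup \{\phi\}$ in this way, and let $\Sigma_i$ be the set of $i$-pure components. An $i$-pure formula is true at $w$ iff it is true at $w_i$ in the one-sorted model on $W_i$, and this model is $E$-quasi-finite. By Theorem \ref{thm:chain}, we can replace it with a finite model with the same $\Sigma_i$-types. In a product, the types of the factors occur in all combinations. Hence the product of the finite models is a countermodel.
\end{proof}

Unsorted variables admit no such decomposition, and we have to select worlds from $W$ itself. In the next two lemmas, $\Sigma$ is the set of subformulas of $\T \cup \{\lnot\phi\}$, where the connectives of the respective fragment count as primitive, and $n = |\Sigma|$.

For each $i$ and each $\psi \in \Sigma$ that is true somewhere, we choose a $\psi$-world with the largest and one with the smallest possible $i$-th coordinate. They exist by quasi-finiteness, applied to $\Cy_i\psi$. We call the chosen worlds \emph{extremal}. Suppose that a model on a subproduct of $W$ contains them and agrees with $\M$ on $\psi$. Then it agrees with $\M$ on $\dle\psi$ and $\dge\psi$ as well. Note also that $\phi$ is false at some extremal world.

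\begin{lemma} \label{lem:impl}
If all formulas of $\T \cup \{\phi\}$ are implicational, then $(\T,\phi)$ has a countermodel on a subproduct $X = \prod_i X_i$ of $W$ such that
\[ |X_i| \leq n q^M, \quad\text{where } q = 2|E|(2M+1)n + 1. \]
The orders and the values of the variables are inherited from $\M$.
\end{lemma}

\begin{proof}
For each $\psi >_c \chi$ in $\Sigma$ that is false in $\M$, choose a world at which $\psi \land \lnot\Diamond_c\chi$ is true. These worlds and the extremal ones will be called \emph{landmarks}. There are at most $(2M+1)n$ of them.

For $x, y \in W_i$, let $x \approx y$ if the following holds for each landmark $l$: the elements $x$ and $y$ stand in the same relation $<$, $=$, or $>$ to $l_i$, and for each $e \in E$ we have $s_i(l_i,x) \geq e$ iff $s_i(l_i,y) \geq e$. The sets $\{ x \colon s_i(l_i,x) \geq e \}$ are convex and contain $l_i$, and for $e = 1$ we get $\{l_i\}$. Hence each landmark cuts $W_i$ in at most $2|E|$ places. The $\approx$-classes are therefore convex, and there are at most $q$ of them.

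A \emph{cell} is a product of $M$ classes. For each cell and each $\psi \in \Sigma$ that is true somewhere in the cell, select a $\psi$-world in it. Let $X_i$ be the set of $i$-th coordinates of the selected worlds. Each landmark forms a cell by itself and is thus selected.

For $x < y$ in $X_i$ and $d \in D \setminus \{1\}$, let $(x,y) \in Q_d$ if $s_i(x',y') \geq d$ for some $x' \approx x$ and $y' \approx y$ in $W_i$. This is a step system. Indeed, let $x \leq u < v \leq y$. If $u \approx v$, then $s_i(u,u) = 1$ shows that $(u,v) \in Q_d$. Otherwise, put $u' = x'$ if $u \approx x$, and $u' = u$ if not; define $v'$ similarly. By convexity, $x' \leq u' < v' \leq y'$, so that $s_i(u',v') \geq d$.

Let $s'_i$ be given by Lemma \ref{lem:steps}, and let $s'$ be the resulting similarity on $X$. For $c \in D$ and $u, v \in X$, we have:
\begin{itemize}
\item[(a)] If $c < 1$ and $s(u,w) \geq c$ for some $w$ in the cell of $v$, then $s'(u,v) \geq c$.
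\item[(b)] If $l$ is a landmark and $s'(l,v) \geq c$, then $s(l,v) \geq c$.
\end{itemize}
In (a), for each $i$, either $u_i = v_i$ or $(u_i,v_i)$ is a $c$-step. To prove (b), fix $i$; we may assume that $c > 0$ and $l_i \neq v_i$. Take $l_i = x_0, \ldots, x_r = v_i$ and $d_1, \ldots, d_r$ from Lemma \ref{lem:steps}(ii), and $e_0, \ldots, e_r$ from Lemma \ref{lem:scale}(ii). We show by induction that $s_i(l_i,x_j) \geq e_j$, the case $j=0$ being clear. There are $x' \approx x_{j-1}$ and $y' \approx x_j$ with $s_i(x',y') \geq d_j$. Then $s_i(l_i,x') \geq e_{j-1}$, hence $s_i(l_i,y') \geq d_j \odot e_{j-1} \geq e_j$, and hence $s_i(l_i,x_j) \geq e_j$. As $e_r = c$, (b) follows.

We now show by induction that the new model agrees with $\M$ on $\Sigma$. Only the case $\psi >_c \chi$ remains to be considered. If this formula is false in $\M$, it stays false by (b), applied to its landmark. Let it be true in $\M$. If $c = 1$, it stays true because $X \subseteq W$. If $c < 1$ and $\psi$ is true at $u \in X$, there is a $\chi$-world $w \in W$ with $s(u,w) \geq c$. The cell of $w$ contains a selected $\chi$-world $v$, and $s'(u,v) \geq c$ by (a).
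\end{proof}

\begin{lemma} \label{lem:min}
If $\odot = \min$ and all formulas of $\T \cup \{\phi\}$ are modal, then $(\T,\phi)$ has a finite countermodel. For fixed $M$ and $D$, its size is polynomial in $n$.
\end{lemma}

\begin{proof}
Let $D = \{ d_1 < \cdots < d_m \}$. Since $\odot = \min$, the condition $s(v,w) \geq d_j$ defines an equivalence relation $\simeq_j$, which becomes finer as $j$ grows. We define finite subproducts $Y_0 \subseteq \cdots \subseteq Y_m$ of $W$. Let $Y_0$ be the smallest one containing the extremal worlds. Given $Y_{j-1}$, choose a witness for each $w \in Y_{j-1}$ and each formula $\Diamond_{d_j}\psi \in \Sigma$ that is true at $w$. Let $Y_j$ be the smallest subproduct containing $Y_{j-1}$ and these witnesses. Then $|Y_0| \leq (2Mn)^M$ and $|Y_j| \leq ((n+1)|Y_{j-1}|)^M$.

Each element of a factor of $Y_j$ has similarity $\geq d_j$ to an element of the corresponding factor of $Y_{j-1}$. As $Y_{j-1}$ is a product, each world of $Y_j$ is $\simeq_j$-equivalent to one of $Y_{j-1}$. It follows that, for each $j$, each $v \in Y_m$ is $\simeq_j$-equivalent to some $w \in Y_{j-1}$. If $\Diamond_{d_j}\psi \in \Sigma$ is true at $v$, then it is true at $w$, and the witness chosen for $w$ serves for $v$ as well. By induction on formulas, the restriction of $\M$ to $Y_m$ agrees with $\M$ on $\Sigma$.
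\end{proof}

We turn to the case $\odot \neq \min$. Then there is a degree $c$ with $c \odot c < c$, for otherwise $d \odot e \geq \min(d,e) \odot \min(d,e) = \min(d,e)$ for all $d, e$. We fix such a $c$. Let $p^i_0, \ldots, p^i_3, b^i, z^i$ be variables of sort $i$, where the subscripts are read modulo $4$. Let the theory $\mathcal C_i$ say that exactly one of the $p^i_k$ is true, and let it contain, for all $k$,
\[ \Diamond_0(b^i \land p^i_0), \qquad p^i_k \land \lnot z^i \to \Diamond_c p^i_{k+1}, \qquad p^i_k \to \lnot\Diamond_c p^i_{k+2}. \]

\begin{lemma} \label{lem:path}
\begin{itemize}
\item[\rm (i)] In each finite model of $\mathcal C_i$, there are $x_0, \ldots, x_m \in W_i$ such that $b^i$ is true at $x_0$, $z^i$ is true at $x_m$, $p^i_k$ is true at $x_k$, and $s_i(x_k,x_{k+1}) \geq c$ for $k < m$.
\item[\rm (ii)] Let $W_i = \{0, \ldots, m\}$ and $s_i(k,l) = c^{|k-l|}$. Then $s_i(k,l) \geq c$ iff $|k-l| \leq 1$. Moreover, $\mathcal C_i$ is satisfied if $b^i$ is true just at $0$, $z^i$ just at $m$, and $p^i_k$ just at the numbers congruent to $k$ modulo $4$.
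\end{itemize}
\end{lemma}

\begin{proof}
Part (ii) is immediate. For (i), the first two formulas allow us to start such a sequence and to prolong it as long as $z^i$ is false. Any three consecutive members are distinct. If $x_k$ and $x_{k+2}$ were on the same side of $x_{k+1}$, one of them would lie between the other and $x_{k+1}$. This would give $s_i(x_k,x_{k+2}) \geq c$, contrary to the third formula. Hence the sequence is strictly monotone, and it terminates.
\end{proof}

A \emph{tile system} consists of a finite set $T$, relations $H, K \subseteq T^2$, and subsets $B_1, Z_1, B_2, Z_2$ of $T$. A \emph{tiling} is a map $\{0, \ldots, m_1\} \times \{0, \ldots, m_2\} \to T$ such that horizontally consecutive tiles are related by $H$ and vertically consecutive ones by $K$. In addition, the tiles with $i$-th coordinate $0$ must be in $B_i$, and those with $i$-th coordinate $m_i$ in $Z_i$. It is undecidable whether a tile system has a tiling of some size; this is the emptiness problem for domino-recognisable picture languages \cite{GiRe}. As tilings can be searched for, the systems without a tiling are not recursively enumerable. Tilings are the usual tool for undecidability in logics of distance; cf.\ \cite{KSSWZ,WoZa}.

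We can now state our main result.

\begin{theorem} \label{thm:main}
Let $\T$ be a finite theory and let $\phi$ be a formula. In each of the following cases, $\T \vdash \phi$ if and only if $\T \models \phi$:
\begin{itemize}
\item[\rm (a)] $M = 1$;
\item[\rm (b)] all formulas of $\T \cup \{\phi\}$ are sorted;
\item[\rm (c)] all formulas of $\T \cup \{\phi\}$ are implicational;
\item[\rm (d)] $\odot = \min$ and all formulas of $\T \cup \{\phi\}$ are modal.
\end{itemize}
If $M \geq 2$ and $\odot \neq \min$, then there is a $c \in V$ such that the modal formulas $\phi$ with degrees in $\{0,c\}$ and $\models \phi$ are not recursively enumerable. In this case, no effective calculus is sound and complete for the modal formulas.
\end{theorem}

\begin{proof}
Soundness was shown in Section \ref{sec:logic}, and (a) is Theorem \ref{thm:chain}. Let $\T \nvdash \phi$, let $D$ contain the degrees involved, and let $E$ be a scale for $D$. By Theorem \ref{thm:quasi}, there is an $E$-quasi-finite countermodel. Lemmas \ref{lem:sorted}, \ref{lem:impl}, and \ref{lem:min} provide a finite one in the cases (b), (c), and (d), respectively.

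Now let $M \geq 2$ and $c \odot c < c$. Given a tile system, we regard its tiles as unsorted variables. Let $\T$ consist of $\mathcal C_1$, $\mathcal C_2$, a formula saying that exactly one tile is true, and
\begin{align*}
& b^i \to \textstyle\bigvee B_i, \qquad z^i \to \bigvee Z_i && \text{for } i = 1, 2, \\
& t \land p^1_k \land p^2_l \to \lnot\Diamond_c(t' \land p^1_{k+1} \land p^2_l) && \text{for } (t,t') \notin H \text{ and all } k, l, \\
& t \land p^1_k \land p^2_l \to \lnot\Diamond_c(t' \land p^1_k \land p^2_{l+1}) && \text{for } (t,t') \notin K \text{ and all } k, l.
\end{align*}
In a finite model of $\T$, take sequences $(x_k)$ in $W_1$ and $(y_l)$ in $W_2$ from Lemma \ref{lem:path}(i), and fix the remaining coordinates. The tiles true at the worlds $(x_k,y_l,\ldots)$ form a tiling.

Conversely, given a tiling, define $W_1$ and $W_2$ as in Lemma \ref{lem:path}(ii), let the other factors be singletons, and interpret the tiles according to the tiling. If a world has similarity $\geq c$ to $(k,l)$ and makes $p^1_{k+1} \land p^2_l$ true, then it is $(k+1,l)$. The vertical direction is similar, so that $\T$ is satisfied.

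Hence $\models \lnot\Box_0\bigwedge\T$ holds iff there is no tiling.
\end{proof}

\begin{remark}
The finiteness of $\T$ cannot be dropped, whatever finitary calculus is used. The formulas $\Diamond_0(\F^1)^k\top$, $k \geq 1$, have no common finite model, but any finitely many of them have one.
\end{remark}

\begin{remark} \label{rem:degrees}
Condition (C) can be removed by admitting additional degrees in proofs. For any $V$, let $\bar V$ be the set of non-empty upwards closed subsets of $V$, ordered by reverse inclusion. Let $A \odot B$ be the upward closure of $\{ a \odot b \colon a \in A,\ b \in B \}$. Then $\bar V$ fulfils (C) with $A^\omega = \bigcup_n A^n$, and $c \mapsto [c,1]$ embeds $V$ into $\bar V$.

In the cases (a)--(c), our finite countermodels take their similarities from Lemma \ref{lem:steps} and hence from $\langle D \rangle$. If all degrees of $\T \cup \{\phi\}$ lie in $V$, they are thus models over $V$. For such formulas, the calculus over $\bar V$ is therefore sound and complete with respect to the finite models over $V$. In case (d), (C) holds anyway. In this sense, Theorem \ref{thm:main} covers every t-norm.
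\end{remark}

Let us return to the flats of the introduction. Let $\beta$ and $\delta$ be variables of the sort ``rent'', $\gamma$ a variable of the sort ``area'', and $\alpha$ any sorted formula. Let
\[ \T = \{ \alpha >_c \beta, \;\; \alpha >_d \gamma, \;\; \Diamond_c\beta \to \delta \}. \]
Starting from an $\alpha$-world, we can adjust rent and area independently, and every $\alpha$-world is a $\delta$-world. By Theorem \ref{thm:main}(b), $\T$ thus proves $\alpha >_{\min(c,d)} \beta \land \gamma$ as well as $\alpha >_1 \delta$. No variables are needed to tell the individual rents or areas apart.

\section{The Complexity of Approximate Entailment}
\label{sec:complexity}

In this section, $V$ is finite and fixed, and $D = E = V$. The \emph{entailment problem} asks whether a finite theory entails a formula. In all four cases of Theorem \ref{thm:main} it is decidable, because we can search for a proof and for a finite countermodel in parallel. For exact bounds, we count the connectives of the respective fragment as primitive. In the case of \LAEPC, we use the semantics of \cite{VEG}, described in Remark \ref{rem:LAEPC}, and the list of variables is part of the input.

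We use two further facts about tilings; see \cite{vEB}. Given a tile system and two columns of height $n$, it is PSPACE-hard to decide whether some tiling has these as its first and last column. Given a tile system and a sequence of $n$ tiles, it is NEXPTIME-hard to decide whether there is a tiling of size $2^n \times 2^n$ whose bottom row begins with this sequence.

\begin{theorem}
For fixed $M$, the entailment problem is
\begin{itemize}
\item[\rm (i)] coNP-complete for implicational formulas, and also for \LAEPC;
\item[\rm (ii)] coNP-complete for modal formulas, if $\odot = \min$;
\item[\rm (iii)] PSPACE-complete for modal formulas, and also for arbitrary formulas, if $M = 1$ and $\odot \neq \min$.
\end{itemize}
If $M$ is part of the input and $\odot \neq \min$, then the entailment problem of \LAEPC{} is coNEXPTIME-complete.
\end{theorem}

\begin{proof}
(i), (ii) A Boolean formula $\phi$ is a tautology iff $\top >_1 \phi$ is valid, which shows hardness. By Lemmas \ref{lem:impl} and \ref{lem:min}, if there is a finite countermodel, then there is one of polynomial size, and it can be checked in polynomial time. Lemma \ref{lem:impl} applies to \LAEPC{} as well, because variables that separate the worlds of $W$ also separate those of $X$.

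(iii) Let $\Sigma$ be the set of subformulas of $\T \cup \{\phi\}$, with the abbreviations unfolded. Then $\Sigma \cup \Lambda$ has polynomially many distinct subformulas. By Lemma \ref{lem:realise}, a finite countermodel exists iff there is a word in which $\T \cup \Lambda$ is true everywhere and $\phi$ is false somewhere. As in \cite{SiCl}, we guess the types of such a word one after the other. We check the Boolean conditions, (\ref{eq:recursion}) and its mirror image, and the conditions at the two ends. Only two types are stored at a time, so the problem is in PSPACE by Savitch's Theorem.

For hardness, take a variable $t_j$ for each tile $t$ and $j = 1, \ldots, n$. Add to $\mathcal C_1$ Boolean formulas saying that each world carries exactly one column, that this column respects $K$, $B_2$, and $Z_2$, and that $b^1$ and $z^1$ imply the prescribed first and last column, respectively. We may assume that these two columns respect $B_1$ and $Z_1$. Finally, add $t_j \land p^1_k \to \lnot\Diamond_c(t'_j \land p^1_{k+1})$ for $(t,t') \notin H$ and all $j, k$. By Lemma \ref{lem:path}, this theory has a finite model iff the required tiling exists.

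Now let $M$ be part of the input. The bound $(nq^M)^M$ from Lemma \ref{lem:impl} is singly exponential, which gives the upper bound. For hardness, let a tile system and $n$ initial tiles be given. We use $M = 2n$ sorts with two variables each, and we regard the tiles as unsorted variables. Let $\ell_i, m_i, h_i$ be three distinct m.e.c.s of sort $i$. In a model of \LAEPC, each of them is true at no more than one element of $W_i$. Our theory contains $\lnot(h_i >_1 \bot)$ and $\lnot(\ell_i >_c h_i)$, where $c \odot c < c$. Thus $\ell_i$ and $h_i$ name two elements whose similarity is less than $c$.

We read $\ell_i$ and $h_i$ as the binary digits $0$ and $1$, with the least significant digit first. The worlds at which $\bigwedge_i (\ell_i \lor h_i)$ is true then form a $2^n \times 2^n$ grid, the first $n$ sorts giving the horizontal position. Implications of degree $1$ and of polynomial size say that each world carries exactly one tile and that the grid meets the boundary and initial conditions. For $k = 1, \ldots, n$, put $\gamma_k = \bigwedge_{k < i \leq 2n} (\ell_i \lor h_i)$ and
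\[ \lambda_k = \gamma_k \land \ell_k \land \bigwedge_{i<k} h_i, \qquad
\mu_k = \gamma_k \land \bigwedge_{i \leq k} m_i, \qquad
\nu_k = \gamma_k \land h_k \land \bigwedge_{i<k} \ell_i. \]
For each tile $t$, we add
\[ (t \land \lambda_k) >_c (t \land \mu_k), \qquad
(t \land \mu_k) >_c \big(\nu_k \land \textstyle\bigvee \{ t' \colon (t,t') \in H \}\big). \]
We add the analogous formulas for $K$, with the two halves of the sorts interchanged.

A grid world outside the last column makes exactly one $\lambda_k$ true. Two $\gamma_k$-worlds of similarity $\geq c$ agree in all coordinates $i > k$. Hence the two implications lead from this grid world to its right neighbour. The vertical direction is similar, so that each model yields a tiling.

Conversely, given a tiling, let $W_i$ be the chain $\ell_i < m_i < h_i$ with the similarity of Lemma \ref{lem:path}(ii), and place the tiling on the grid. Give each $\mu_k$-world the tile of the unique $\lambda_k$-world that agrees with it in the coordinates $i > k$, and do the same in the vertical direction. These prescriptions concern pairwise disjoint sets of worlds outside the grid. The remaining worlds receive arbitrary tiles. The result is a model of \LAEPC{} that satisfies the theory.
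\end{proof}

\section{Conclusions}
\label{sec:conclusion}

Approximate entailment on finite products of chains can be axiomatised without a finite vocabulary, without names for the worlds, and without a finite set of degrees. For the nested language proposed in \cite{VEG}, our calculus is complete if there is one chain or the t-norm is the minimum, and otherwise no effective calculus is. In the latter case, completeness is restored if we give up either the unsorted variables or the use of $\Diamond_c$ outside graded implications.

Some questions remain. Our derivations may pass through formulas that contain the auxiliary operators. We do not know whether finitely many schemes suffice within the modal or the implicational formulas alone. For sorted formulas over several chains, we have shown decidability but no exact complexity bound. Finally, for $\odot = \min$ and an unbounded number of sorts, we have only the coNEXPTIME upper bound for \LAEPC.

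\begin{thebibliography}{99}

\bibitem{Doe} K.~Doets, Monadic $\Pi^1_1$-theories of $\Pi^1_1$-properties, {\sl Notre Dame J.\ Formal Logic} {\bf 30} (1989), 224--240.

\bibitem{vEB} P.~van Emde Boas, The convenience of tilings, in: A.~Sorbi (ed.), {\sl Complexity, Logic, and Recursion Theory}, Marcel Dekker, 1997, 331--363.

\bibitem{EGGR} F.~Esteva, P.~Garcia, L.~Godo, R.~O.~Rodr\'{\i}guez, A modal account of similarity-based reasoning, {\sl Int.\ J.\ Approx.\ Reasoning} {\bf 16} (1997), 235--260.

\bibitem{EGRV} F.~Esteva, L.~Godo, R.~O.~Rodr\'{\i}guez, T.~Vetterlein, Logics for approximate and strong entailments, {\sl Fuzzy Sets Syst.} {\bf 197} (2012), 59--70.

\bibitem{FeVa} S.~Feferman, R.~L.~Vaught, The first order properties of products of algebraic systems, {\sl Fund.\ Math.} {\bf 47} (1959), 57--103.

\bibitem{GaHo} D.~M.~Gabbay, I.~M.~Hodkinson, An axiomatization of the temporal logic with Until and Since over the real numbers, {\sl J.\ Logic Comput.} {\bf 1} (1990), 229--259.

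\bibitem{GiRe} D.~Giammarresi, A.~Restivo, Two-dimensional languages, in: G.~Rozenberg, A.~Salomaa (eds.), {\sl Handbook of Formal Languages}, Vol.~3, Springer, 1997, 215--267.

\bibitem{HaSh} J.~Harding, I.~Shapirovsky, On modal logics of connectedness in metric spaces, arXiv:2606.31880 (2026).

\bibitem{JoTa} B.~J\'onsson, A.~Tarski, Boolean algebras with operators, Part I, {\sl Amer.\ J.\ Math.} {\bf 73} (1951), 891--939.

\bibitem{KSSWZ} O.~Kutz, H.~Sturm, N.-Y.~Suzuki, F.~Wolter, M.~Zakharyaschev, Logics of metric spaces, {\sl ACM Trans.\ Comput.\ Logic} {\bf 4} (2003), 260--294.

\bibitem{Rod} R.~O.~Rodr\'{\i}guez, {\sl Aspectos formales en el razonamiento basado en relaciones de similitud borrosas}, Ph.D.\ thesis, Universitat Polit\`ecnica de Catalunya, 2002.

\bibitem{Rus} E.~H.~Ruspini, On the semantics of fuzzy logic, {\sl Int.\ J.\ Approx.\ Reasoning} {\bf 5} (1991), 45--88.

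\bibitem{SRH} P.-Y.~Schobbens, J.-F.~Raskin, T.~A.~Henzinger, Axioms for real-time logics, {\sl Theoret.\ Comput.\ Sci.} {\bf 274} (2002), 151--182.

\bibitem{SiCl} A.~P.~Sistla, E.~M.~Clarke, The complexity of propositional linear temporal logics, {\sl J.\ ACM} {\bf 32} (1985), 733--749.

\bibitem{Ven} Y.~Venema, Completeness via completeness: Since and Until, in: M.~de Rijke (ed.), {\sl Diamonds and Defaults}, Kluwer, 1993.

\bibitem{Vet1} T.~Vetterlein, Logic of approximate entailment in quasimetric spaces, {\sl Int.\ J.\ Approx.\ Reasoning} {\bf 64} (2015), 39--53.

\bibitem{Vet2} T.~Vetterlein, Logic of approximate entailment in quasimetric and in metric spaces, {\sl Soft Computing} {\bf 21} (2017).

\bibitem{VEG} T.~Vetterlein, F.~Esteva, L.~Godo, Logics for approximate entailment in ordered universes of discourse, {\sl Int.\ J.\ Approx.\ Reasoning} {\bf 71} (2016), 50--63; arXiv:1808.10312.

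\bibitem{WoZa} F.~Wolter, M.~Zakharyaschev, A logic for metric and topology, {\sl J.\ Symbolic Logic} {\bf 70} (2005), 795--828.

\end{thebibliography}

\end{document}
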